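# Stochastic Timed Games Are Undecidable Without Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic timed games (STGs) are timed automata whose locations are shared among two opposing players and a random environment. Akshay, Bouyer, Krishna, Manasa and Trivedi proved that quantitative reachability is undecidable for 1½-player STGs with four clocks, and for 2½-player STGs with five clocks under a time bound. We lower both the number of players and the number of clocks in each result. Quantitative reachability is undecidable for ½-player STGs, that is, stochastic timed automata, with three clocks. Under a time bound it is undecidable for 1½-player STGs with three clocks, which proves a conjecture of those authors. We also settle the qualitative problem: for ½-player STGs with four clocks, almost-sure reachability is undecidable and the reachability probability cannot be approximated.

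## 1 Introduction

A controller for a real-time system has to meet deadlines in an environment that is partly hostile and partly random. The stochastic timed games of Bouyer and Forejt [8] model this by assigning each location of a timed automaton [2] to Player ◇, to Player □, or to nature. The players choose their delays and edges, while nature draws both at random. Removing Player □ gives the 1½-player games. Removing both players gives the ½-player games, or stochastic timed automata (STA) [6].

The known undecidability proofs for STGs need a player who simulates a counter machine by choosing delays with perfect precision. A random delay almost never has a prescribed value, so these proofs do not apply to STA. We show that STA can nevertheless simulate counter machines exactly, in expectation.

**Related Work.** Bouyer and Forejt [8] proved quantitative reachability undecidable for 2½ players and three clocks. Akshay et al. [1] proved it undecidable for 1½ players and four clocks, and for 2½ players and five clocks under a time bound. They also found a decidable one-clock class. They conjectured that the time-bounded problem is undecidable for 1½ players. They listed as open the quantitative problem for multi-clock STA, and the multi-clock qualitative problem for every number of players.

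For STA, almost-sure model checking is decidable under a fairness assumption, and the general case is left open in [6]. Fairness also allows reachability probabilities to be approximated [4]. Threshold questions are decidable for a one-clock subclass [5]. Examples in [6, 9] show that the gap between two clocks can drift to zero and invalidate the region abstraction.

Undecidability is also known for neighbouring models. One is probabilistic timed automata with clock-dependent probabilities, where the proof uses a player and three clocks [14]. Another is stochastic hybrid systems, whose variables have different slopes [7]. A third is two-clock weighted timed games, even under a time bound [10].

**Contributions.** Table 1 compares our results with the best earlier ones that we know of.

| Reachability problem | Previously undecidable for | Now undecidable for |
|---|---|---|
| Quantitative | 2½ players, 3 clocks [8]; 1½ players, 4 clocks [1] | **½ player, 3 clocks** (Theorem 3) |
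| Quantitative, time-bounded | 2½ players, 5 clocks [1] | **1½ players, 3 clocks** (Theorem 8) |
| Almost-sure | open | **½ player, 4 clocks** (Corollary 16) |
| Approximation | open | **½ player, 4 clocks** (Corollary 16) |

*Table 1. Each result carries over to more players and more clocks.*

Our main idea is to represent a counter value $n$ by the $n$-th Fourier character of a random clock offset. Drawing the offset afresh then acts as a zero test, because all characters with $n\ne0$ average to zero.

Several ingredients are borrowed. Simulating rational functions of an unknown coin bias with a finite automaton is due to Mossel and Peres [13]. Counting by rotations is familiar from quantum automata [3]. The time-bounded reduction combines the squared-error penalty of [1] with the encoding and zero tests of Guilmant, Ouaknine and Vialard [10]; our addition there is a gadget that computes the penalty with so few clocks. The qualitative result uses a random walk with vanishing drift, of the kind studied by Lamperti [11].

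## 2 Stochastic Timed Games

We use the model of [1, 8]. A timed automaton has finitely many locations, clocks and edges. Each location has an invariant, and each edge has a guard and a set of clocks to reset. Invariants and guards are conjunctions of comparisons between a clock and a natural number.

A state is a location together with a clock valuation satisfying its invariant. A transition lets time pass within the invariant and then fires an enabled edge. We write $I(s)$ for the set of delays after which some edge can be fired from state $s$.

**Definition 1** ([8]). An *STG* is a timed automaton together with:

- a partition $(L_\Box,L_\Diamond,L_\bigcirc)$ of its locations;
- a positive integer weight on each edge leaving $L_\bigcirc$;
- for each state $s$ with location in $L_\bigcirc$, a probability measure $\mu(s)$ on $I(s)$, equivalent to Lebesgue measure on $I(s)$ whenever that set has positive measure.

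It is a *1½ STG* if $L_\Box=\emptyset$, and a *½ STG* if also $L_\Diamond=\emptyset$.

**Strategies and Probabilities.** In a stochastic state $s$, a delay is drawn from $\mu(s)$. One of the edges enabled after that delay is then drawn with probability proportional to its weight. In the other states, the owner picks a delay and an edge according to a strategy, which is a deterministic measurable function of the history. A pair of strategies thus induces a probability measure on runs.

**Conventions.** In our constructions all clocks start at $0$, and $\mu(s)$ is the uniform distribution on a bounded interval or a single point. There are two absorbing locations: the target $\top$ and a non-target $\bot$.

We describe only reachable states. To make the automata non-blocking everywhere, one can add edges to $\bot$ at the boundary valuations of invariants where no edge is enabled. These edges are never used.

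**Reachability Problem.** Given an STG, a rational $p$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$, the problem asks whether Player ◇ has a strategy under which, against every strategy of Player □, the target is reached with probability $\bowtie p$. It is *quantitative* if $0<p<1$ and *qualitative* if $p\in\{0,1\}$. The case "$=1$" is *almost-sure* reachability. In the *time-bounded* version, the target must be reached within a given time $\Delta$.

**Theorem 2.** *The following hold for STGs with uniform distributions.*

1. *Quantitative reachability is undecidable for ½ STGs with 3 clocks.*
2. *Time-bounded quantitative reachability is undecidable for 1½ STGs with 3 clocks.*
3. *Almost-sure reachability is undecidable for ½ STGs with 4 clocks. For no $\varepsilon<\frac12$ can their reachability probability be computed to within $\varepsilon$.*

Section 3 proves the first two items and Section 4 the third.

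## 3 Undecidability of Quantitative Reachability

All reductions start from a two-counter machine $\mathcal M$ with counters $c_1,c_2$, initially zero. Besides a halting instruction, it has instructions of two kinds:

- "increment $c_j$ and go to $\ell'$";
- "if $c_j=0$ go to $\ell'$, else decrement $c_j$ and go to $\ell''$".

Whether $\mathcal M$ halts is undecidable [12]. We put $q_1=2$ and $q_2=3$.

It suffices to treat the threshold $\frac12$. For another rational $p\in(0,1)$, let $\eta=\min(p,1-p)$ and add an initial random choice that takes no time. It starts the game with probability $\eta$, moves to $\top$ with probability $p-\eta/2$, and otherwise moves to $\bot$. A reachability probability $P$ then becomes $p+\eta(P-\frac12)$.

### 3.1 Quantitative reachability for ½ STGs

**Theorem 3.** *For every rational $p\in(0,1)$ and every comparison $\bowtie$, reachability with threshold $\bowtie p$ is undecidable for ½ STGs with 3 clocks.*

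We describe the reduction in a small programming language.

**Register programs.** A program has a finite control and registers $r_1,\dots,r_k$ with values in $(0,1]$, initially $1$. We write $r_0$ for the constant $1$. A *term* $\tau$ is $r_i$ or $U\cdot r_i$, with $0\le i\le k$. Each evaluation of $U$ gives an independent uniform sample from $(0,1)$. The instructions are as follows, where $1\le j\le k$:

- branch at random, with fixed rational probabilities;
- assign $r_j:=\tau$;
- branch according to whether $\tau<r_j$;
- accept or reject.

**Lemma 4.** *From a program with $k$ registers one can construct a ½ STG with $k+1$ clocks that reaches $\top$ and $\bot$ with the probabilities with which the program accepts and rejects, respectively.*

*Proof.* We use clocks $x_0,\dots,x_k$. Every instruction starts with $x_i=1-r_i$ for all $i$; in particular $x_0=0$. This holds initially. A random branch is a location with invariant $x_0\le0$ and suitable weights.

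An assignment or comparison whose term uses $r_i$ starts in a location with invariant $x_i\le1$. If $\tau=r_i$, we add the conjunct $x_i=1$ to all its outgoing guards. The delay $t$ is therefore equal to $r_i$ if $\tau=r_i$, and uniform on $[0,r_i]$ if $\tau=U\cdot r_i$. For an assignment there is one outgoing edge, which resets $x_j$. For a comparison there are two, guarded by $x_j<1$ and $x_j\ge1$. Since $x_j=1-r_j+t$, the first is taken exactly when $t<r_j$.

Each of these edges enters its own copy of a location *Restore*. For $1\le m\le k$, let $d_m=1$ if $x_m$ has just been reset, and $d_m=2$ otherwise. *Restore* has:

- the invariant $x_0\le2\wedge\bigwedge_m x_m\le d_m$;
- for each $m$, a self-loop with guard $x_m=d_m$ that resets $x_m$;
- an edge to the next instruction, with guard $x_0=2\wedge\bigwedge_m x_m<d_m$, that resets $x_0$.

All delays in *Restore* are forced. Measure time from the start of the instruction, and let $r_m$ now denote the value after the instruction. Whether $d_m$ is $1$ or $2$, the loop for $x_m$ fires exactly once, at time $1+r_m\in(1,2]$. Loops that are due together fire in some order, with no delay between them. The exit is taken at time $2$, when $x_m=1-r_m$ for all $m$. ∎

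**Sampling characters.** The set $\Gamma=\{0,1,-1,\mathrm i,-\mathrm i\}$ is finite and closed under multiplication and conjugation. A program can therefore compute in $\Gamma$ using its finite control. A *sampler* for a function $f$ of a register $r$ is a program fragment that changes no register, terminates almost surely, and returns an element of $\Gamma$ with expectation $f(r)$. Define

$$w(r)=\frac1{1+r^2},\qquad \chi(r)=e^{8\mathrm i\arctan r}.$$

**Lemma 5.** *There are samplers for $w$, $2^{-8}\chi$ and $2^{-8}\chi^{-1}$. Moreover, for $n\in\mathbb Z$,*

$$\int_0^1\chi(r)^n\,w(r)\,dr=\begin{cases}\pi/4&\text{if }n=0,\\0&\text{otherwise.}\end{cases}\tag{1}$$

*Proof.* The test $U<r$ succeeds with probability $r$.

To sample $w$, repeat the following round. With probability $\frac12$, return $1$. Otherwise test $U<r$ twice, and return $0$ if both tests succeed. The loop terminates almost surely. The probability $v$ of returning $1$ satisfies $v=\frac12+\frac12(1-r^2)v$, so $v=w(r)$.

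To sample $g(r)=(1+\mathrm ir)/2$, return $1$ with probability $\frac12$. Otherwise return $\mathrm i$ if $U<r$, and $0$ if not.

Given $r$, successive runs of samplers are independent. Multiplying their outputs therefore samples the product of their functions. Since $1+\mathrm ir=\sqrt{1+r^2}\,e^{\mathrm i\arctan r}$, we have $g^8w^4=2^{-8}\chi$. Conjugating the output gives a sampler for $2^{-8}\chi^{-1}$.

Finally, the substitution $\theta=\arctan r$ turns the integral into $\int_0^{\pi/4}e^{8\mathrm in\theta}d\theta$, which gives (1). ∎

**Counter graphs.** Identity (1) can enforce that a counter is zero, but not that it is nonzero. We therefore use a standard normal form of $\mathcal M$ that needs only the former.

A *counter graph* is a finite directed multigraph with distinct initial and final vertices. The final vertex is the only one with no outgoing edge. Edges are labelled by words over $\{A^+,A^-,A^?,B^+,B^-,B^?\}$.

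A path is *complete* if it leads from the initial to the final vertex. We require the label of every complete path to end with $A^?B^?$. A path is *valid* if, for each $C\in\{A,B\}$, every occurrence of $C^?$ is preceded by equally many letters $C^+$ and $C^-$.

**Lemma 6.** *From $\mathcal M$ one can construct a counter graph that has a valid complete path if and only if $\mathcal M$ halts.*

The proof is in the Appendix. From this graph we build a procedure *Coin* with two registers $r_A,r_B$ and a variable $Y\in\Gamma$.

1. Set $r_A:=U$, $r_B:=U$ and $Y:=1$. Start at the initial vertex.
2. While the current vertex is not final, do the following. With probability $\frac12$, set $Y:=0$ and jump to step 3. Otherwise follow a uniformly chosen outgoing edge and process its letters in order:
   - for $C^{\pm}$, multiply $Y$ by a sample of $2^{-8}\chi(r_C)^{\pm1}$;
   - for $C^?$, multiply $Y$ by a sample of $w(r_C)$, and then set $r_C:=U$.
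3. Return *heads* with probability $(1+\operatorname{Re}Y)/2$, and *tails* otherwise.

**Lemma 7.** *Coin terminates almost surely and returns heads with probability $\frac12+\beta$, where $\beta>0$ if $\mathcal M$ halts and $\beta=0$ otherwise.*

*Proof.* Each iteration of step 2 aborts with probability $\frac12$, and the samplers terminate almost surely. This gives termination.

For a complete path $\gamma$, let $P_\gamma>0$ be the probability that the procedure follows $\gamma$ without aborting. The choice of the path is independent of the register values and of the samplers. Let $m_\gamma$ count the letters of $\gamma$ of the form $C^\pm$, and let $k_\gamma$ count those of the form $C^?$.

Fix $\gamma$. For each $C$, take the subsequence of letters concerning $C$ and cut it after every $C^?$. This gives $k_\gamma$ blocks in all. No letter is left over, because the label ends with $A^?B^?$. Let $n_b$ be the number of letters $C^+$ minus the number of letters $C^-$ in block $b$. Then $\gamma$ is valid exactly when every $n_b$ is zero.

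All letters of block $b$ are processed with the same register value $u_b$. The $u_b$ are independent and uniform on $(0,1)$. Given these values, the outputs of the samplers are independent. Hence

$$\mathbb E[Y\mid\gamma]=2^{-8m_\gamma}\prod_b\int_0^1\chi(u)^{n_b}w(u)\,du .$$

Aborted executions have $Y=0$, and $|Y|\le1$ always. So (1) gives

$$\mathbb E[Y]=\sum_{\gamma\text{ valid and complete}}P_\gamma\,2^{-8m_\gamma}\left(\frac\pi4\right)^{k_\gamma}.$$

Every term is positive, and by Lemma 6 the sum is nonempty exactly when $\mathcal M$ halts. The claim follows with $\beta=\mathbb E[Y]/2$. ∎

*Proof of Theorem 3.* Run *Coin*, accept on heads and reject on tails. Lemma 4 turns this program into a ½ STG with 3 clocks whose reachability probability is $\frac12+\beta$. This handles the comparisons $>$, $=$ and $\le$. Exchanging heads and tails handles $<$ and $\ge$. ∎

### 3.2 Time-bounded quantitative reachability for 1½ STGs

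**Theorem 8.** *For every rational $p\in(0,1)$ and ${\bowtie}\in\{\le,=,\ge\}$, reachability with threshold $\bowtie p$ within time $\Delta=4$ is undecidable for 1½ STGs with 3 clocks.*

We use clocks $x,y,z$. Clock $z$ is reset on every edge. It serves only to define *instant* locations, which are stochastic locations with invariant $z\le0$. To "wait until $x=1$" means to pass through a stochastic location with invariant $x\le1$ and a single edge guarded by $x=1$; likewise for $y$.

Each move of Player ◇ uses a delay $t>0$ to change a value $u\in(0,1]$ into a value $u'\in(0,1]$. There are two kinds of move:

- a *shrinking* move takes $(x,y)$ from $(1-u,0)$ to $(1-u',t)$, where $u'=u-t$;
- a *growing* move takes $(x,y)$ from $(0,u)$ to $(t,u')$, where $u'=u+t$.

The edge chosen specifies a rational factor $\lambda\in(0,5]$. The move is *exact* if $u'=\lambda u$.

**Lemma 9.** *For each kind of move and each factor $\lambda$, there is a purely stochastic gadget $\mathit{Check}_\lambda$ with the following property. Entered right after the move, it reaches $\top$ with probability*

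$$\frac12-\frac{(u'-\lambda u)^2}{180},$$

*and $\bot$ otherwise. It takes at most $3-\max(x,y)$ time units, where $x,y$ are the values on entry.*

*Proof.* Since $t^2=(u'-u)^2$, we have

$$(u'-\lambda u)^2=(1-\lambda)\,u'^2+\lambda\,t^2+\lambda(\lambda-1)\,u^2.\tag{2}$$

Each term involves only one of the three quantities, so the gadget needs to retain only one of them. An instant location picks $v$ uniformly among $u',t,u$, and the clocks are prepared as follows.

| $v$ | After a shrinking move | After a growing move |
|---|---|---|
| $u'$ | reset $y$, leaving $x=1-v$ | reset $x$, leaving $y=v$ |
| $t$ | reset $x$, leaving $y=v$ | reset $y$, leaving $x=v$ |
| $u$ | wait until $x=1$ and reset $x$, leaving $y=v$ | wait until $y=1$ and reset $y$, leaving $x=1-v$ |

This takes at most $1-\max(x,y)$ time units. Now one of $x,y$, call it $a$, is $0$. The other, call it $b$, has a value $\theta\in\{v,1-v\}$.

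The gadget next performs two trials without resetting $a$ or $b$. In the first, it spends a uniform delay under the invariant $a\le1$ and succeeds if then $b>1$. It then waits until $a=1$. In the second, it spends a uniform delay under the invariant $a\le2$ and succeeds if then $b>2$.

The trials take at most 2 time units in total. They are independent, and each succeeds with probability $\theta$. Let $F$ be the event that both succeed if the table leaves $v$, or that both fail if it leaves $1-v$. In either case $F$ has probability $v^2$.

Let $k_v$ be the coefficient of $v^2$ in (2), so that $|k_v|\le20$. A last instant location moves to $\top$ with probability $\frac12-\frac{k_v}{60}$ if $F$ occurred, and with probability $\frac12$ if not. Otherwise it moves to $\bot$. The total probability of $\top$ is $\frac12-\frac1{180}\sum_vk_vv^2$, and (2) concludes. ∎

**The game.** As in [10], counter values are encoded by $u=2^{-c_1}3^{-c_2}5^{-d}$ for some $d\in\mathbb N$. Each branch of an instruction has a factor $\lambda<1$ and a set $S$ of primes.

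| Branch | $\lambda$ | $S$ |
|---|---|---|
| increment $c_j$ | $1/q_j$ | $\{2,3,5\}$ |
| $c_j>0$, decrement | $q_j/5$ | $\{2,3,5\}$ |
| $c_j=0$ | $1/5$ | $\{2,3,5\}\setminus\{q_j\}$ |

The halting instruction is represented by $\bot$. Every other instruction is a ◇ location with invariant $x<1$. The game starts at the first instruction, with $u=1$.

For each branch, the location has an edge with guard $y>0$. This is a shrinking move with the factor $\lambda$ of the branch. It enters an instant location with three equally likely edges:

- to $\mathit{Check}_\lambda$;
- to the module $\mathit{Verify}_S$, resetting $y$;
- to the next instruction of the branch, resetting $y$.

The module $\mathit{Verify}_S$ is entered with $(x,y)=(1-u,0)$, where $u<1$ is the new value. It waits until $x=1$ and resets $x$, which gives $(x,y)=(0,u)$. It then enters a ◇ location $V_S$ with invariant $y\le1$.

For each $q\in S$, the location $V_S$ has an edge with guard $x>0$. This is a growing move with factor $q$. It enters an instant location with three edges of weight 1, exactly two of which are enabled:

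- to $\mathit{Check}_q$, with no guard;
- back to $V_S$, with guard $y<1$, resetting $x$;
- to an instant fair choice between $\top$ and $\bot$, with guard $y=1$.

**Lemma 10.** *Under every strategy, the game almost surely reaches $\top$ or $\bot$ within 4 time units, and reaches $\top$ with probability at most $\frac12$. Some strategy achieves $\frac12$ if and only if $\mathcal M$ does not halt.*

*Proof.* Each move of ◇ is followed by a *Check* gadget with probability at least $\frac13$. So the game almost surely ends in $\top$ or $\bot$.

During shrinking moves, $x$ equals the total elapsed time. A check of such a move therefore ends by time 3. The location $V_S$ is first entered at time 1, and $y$ is not reset in its loop. The elapsed time there is thus at most $1+y\le 2$, and a check of a growing move ends by time 4.

Fix a strategy. Before a *Check* gadget is entered, nature makes only discrete choices and forced delays. Hence there are countably many such histories consistent with the strategy, and each has positive probability. The game ends in a *Check* gadget, in a fair choice, or at the halting instruction. By Lemma 9, the probability of $\top$ is at most $\frac12$. Equality holds exactly when

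$(\ast)$ in all histories consistent with the strategy, every move is exact and the halting instruction is not reached.

Consider $\mathit{Verify}_S$, entered with value $u$. An exact growing move at least doubles the value, and the value cannot exceed 1. If nature never checks, ◇ must keep moving until the value equals 1. So ◇ can play exactly throughout the module if and only if $1/u$ is a product of primes from $S$.

Now let $u=2^{-c_1}3^{-c_2}5^{-d}$ at an instruction, and consider an exact move along one of its branches. By the table, $1/u'$ is a product of primes from $S$ if and only if this is the branch that $\mathcal M$ takes. In that case $u'$ encodes the updated counters.

Suppose $(\ast)$ holds. By induction, the play in which nature always proceeds to the next instruction follows the run of $\mathcal M$. So that run does not halt.

Conversely, suppose $\mathcal M$ does not halt. Then ◇ satisfies $(\ast)$ by following the run of $\mathcal M$ with exact moves and, in $V_S$, multiplying exactly by a prime divisor of $1/u$. This prescribes moves at countably many states, so it extends to a measurable strategy. ∎

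*Proof of Theorem 8.* Lemma 10 handles $=$ and $\ge$. Exchanging $\top$ and $\bot$ handles $\le$. ∎

## 4 Undecidability of Qualitative Reachability

The bias $\beta$ in Lemma 7 may be tiny. With one more register we amplify it to an almost maximal gap.

**Theorem 11.** *Given $\mathcal M$ and a rational $\delta>0$, one can construct a ½ STG with 4 clocks whose reachability probability is $1$ if $\mathcal M$ halts, and at most $\delta$ otherwise.*

By Lemma 4, it suffices to give a program with three registers $r,s,t$. The *level* of a register $\rho$ is $-\ln\rho$. The level of $r$ will perform a random walk, and the program accepts when the walk drops to zero or below.

*Coin* gives the walk a constant downward drift $2\beta$. We add an upward drift $2/(a+2)$ at level $a$. This is strong enough to let the walk escape when $\beta=0$, but at high levels it is weaker than any positive $\beta$.

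Below, "exponential" means exponentially distributed with mean 1.

**Moving up and down.** Let $\rho\in\{r,s\}$. The procedure $\mathit{Up}(\rho)$ is the assignment $\rho:=U\cdot\rho$. It adds an independent exponential variable to the level. The procedure $\mathit{Down}(\rho)$ uses rejection sampling:

1. If $U<\rho$, report *underflow* and return.
2. Repeat $t:=U$ until the three tests $\rho<t$, $\;U\cdot t<\rho$ and $U\cdot t<\rho$ all succeed.
3. Set $\rho:=t$.

**Lemma 12.** *Started at level $a$, $\mathit{Down}(\rho)$ terminates almost surely. Its effect has the following law: draw an exponential variable $E$, report underflow if $a-E\le0$, and otherwise move to level $a-E$.*

*Proof.* Underflow has probability $\rho=e^{-a}=\mathbb P(E\ge a)$.

If there is no underflow, then $\rho<1$. A proposal $t\in(\rho,1)$ is accepted with probability $(\rho/t)^2$. So each iteration of step 2 succeeds with probability $\rho(1-\rho)>0$, and the accepted value has density $\rho/((1-\rho)t^2)$ on $(\rho,1)$.

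Multiplying by the probability $1-\rho$ of reaching step 2 gives $\rho/t^2$. This is the density of $\rho e^{E}$ on $(\rho,1)$. ∎

**A vanishing drift.** The procedure *Rare* sets $s:=U$ and then repeats these two steps:

1. If $s<r$, return *true*.
2. Run $\mathit{Up}(s)$ or $\mathit{Down}(s)$, each with probability $\frac12$. On underflow, return *false*.

**Lemma 13.** *If $r$ has level $a$, then Rare leaves $r$ unchanged, terminates almost surely, and returns true with probability $2/(a+2)$.*

*Proof.* By Lemma 12, the level of $s$ follows a random walk $(b_n)$. Its start $b_0$ is exponential, and its increments are independent exponential variables with fair random signs. The procedure stops at the first $N\ge0$ with $b_N\notin(0,a]$, and returns true if $b_N>a$. Let $\kappa$ be the probability of this.

Each step leaves $(0,a]$ with probability at least $e^{-a}$, so $\mathbb E[N]<\infty$. Wald's identity gives $\mathbb E[b_N]=\mathbb E[b_0]=1$.

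By memorylessness, $b_N-a$ is exponential conditionally on $b_N>a$; this includes the case $N=0$. Likewise, $-b_N$ is exponential conditionally on $b_N\le0$. Hence $1=\kappa(a+1)-(1-\kappa)$, that is, $\kappa=2/(a+2)$. ∎

**The program.** Choose an integer $K\ge2$ with $17/(K-1)\le\delta$. The program runs $\mathit{Up}(r)$ $K$ times and then repeats the following round.

1. Run *Rare*. If it returns true, run $\mathit{Up}(r)$.
2. Run *Coin* on the registers $s,t$. On tails, run $\mathit{Up}(r)$. On heads, run $\mathit{Down}(r)$, and accept if it underflows.

Each procedure initializes its scratch registers before reading them. By Lemmas 7, 12 and 13, every round terminates almost surely, and the level $a_n$ of $r$ after $n$ rounds has the law of the process

$$a_{n+1}=a_n+\mathbf 1\!\left[V_n<\tfrac2{a_n+2}\right]E_n+\sigma_nE'_n .\tag{3}$$

Here $a_0$ is a sum of $K$ independent exponential variables, $V_n$ is uniform on $(0,1)$, and $E_n,E'_n$ are exponential. The sign $\sigma_n$ is $-1$ with probability $\frac12+\beta$ and $+1$ otherwise. All these variables are independent.

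The process stops at the first $T$ with $a_T\le0$; this last value represents the underflow. The program accepts exactly when $T<\infty$.

**Lemma 14.** *If $\beta>0$, then $T<\infty$ almost surely.*

*Proof.* Let $a^*=2/\beta$. Whenever $a_n>a^*$, the increment in (3) is at most

$$\xi_n=\mathbf 1[V_n<\beta]\,E_n+\sigma_nE_n'.$$

The $\xi_n$ are independent and identically distributed, with mean $\beta-2\beta<0$. By the strong law of large numbers, their partial sums tend to $-\infty$ almost surely. So almost every execution with $T=\infty$ visits $(0,a^*]$ infinitely often.

At each such visit, whatever the past, the next round accepts with probability at least

$$\mathbb P(\sigma_n=-1)\;\mathbb P(E'_n\ge a^*+E_n)\ \ge\ \tfrac14e^{-a^*}.$$

Infinitely many visits without acceptance therefore have probability zero. ∎

**Lemma 15.** *If $\beta=0$, then $\mathbb P(T<\infty)\le 17/(K-1)$.*

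*Proof.* For $a\in\mathbb R$ define

$$h(a)=\int_0^1e^{-\lambda(a+2)}\,\frac{1-\lambda}{1+\lambda}\,d\lambda .$$

This function is positive and decreasing. Let $a'$ be the result of one step of (3) from $a>0$, and put $D=a+2$. For $0<\lambda<1$ and an exponential variable $E$, we have $\mathbb E[e^{\mp\lambda E}]=1/(1\pm\lambda)$. Hence

$$\mathbb E\big[e^{-\lambda(a'-a)}\big]=\Big(1-\frac{2\lambda}{D(1+\lambda)}\Big)\frac1{1-\lambda^2}.$$

Let $\varphi(\lambda)=\lambda^2/(1+\lambda)^2$, so that $\varphi'(\lambda)=2\lambda/(1+\lambda)^3$. By Tonelli's theorem,

$$
\begin{aligned}
\mathbb E[h(a')]-h(a)
&=\int_0^1e^{-\lambda D}\Big(\frac{\lambda^2}{(1+\lambda)^2}-\frac{2\lambda}{D(1+\lambda)^3}\Big)d\lambda\\
&=-\frac1D\int_0^1\frac{d}{d\lambda}\big(e^{-\lambda D}\varphi(\lambda)\big)\,d\lambda
=-\frac{e^{-D}}{4D}<0 .
\end{aligned}
$$

Thus $h(a_{\min(n,T)})$ is a nonnegative supermartingale. On the event $T\le n$ it is at least $h(0)$. Therefore $h(0)\,\mathbb P(T\le n)\le\mathbb E[h(a_0)]$ for every $n$. The claim now follows from the two bounds

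$$\mathbb E[h(a_0)]\le\int_0^1\mathbb E[e^{-\lambda a_0}]\,d\lambda=\int_0^1\frac{d\lambda}{(1+\lambda)^K}\le\frac1{K-1},
\qquad
h(0)\ge\int_0^{1/2}\frac{d\lambda}{3e}=\frac1{6e}>\frac1{17}.\quad∎$$

*Proof of Theorem 11.* By Lemmas 7, 14 and 15, the program accepts with probability 1 if $\mathcal M$ halts, and with probability at most $\delta$ otherwise. It has three registers, so Lemma 4 gives the required STG. ∎

**Corollary 16.** *Almost-sure reachability is undecidable for ½ STGs with 4 clocks. For no $\varepsilon<\frac12$ is there an algorithm that computes their reachability probability to within $\varepsilon$.*

*Proof.* For the first claim, apply Theorem 11 with $\delta=\frac12$. For the second, take $\delta<1-2\varepsilon$. An answer within $\varepsilon$ then exceeds $(1+\delta)/2$ if and only if $\mathcal M$ halts. ∎

This completes the proof of Theorem 2.

## 5 Discussion

The multi-clock cases marked as open in [1, Table 1] are all undecidable in general. The proofs also mark the limits of the positive results for STA.

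- Reachability is expressible in LTL, so almost-sure LTL model checking of STA is undecidable. This answers the question left open in [6]. The fairness assumption cannot simply be dropped from the decidability result of [6] or from the approximation result of [4].
- The automata of Theorem 3 reach an absorbing location almost surely. Exact threshold questions are thus undecidable even when unfair infinite runs play no role.
- Theorem 11 cannot hold with $\delta=0$, because reachability with probability zero is decidable for STA [6].

Our results strengthen the two undecidability statements of [1]; we do not extend its one-clock decidability statement. We leave open quantitative reachability with two clocks, almost-sure reachability with two or three clocks, and time-bounded reachability for ½ STGs. In Theorem 8 the third clock only prevents time from passing, so two clocks would suffice in a model with built-in urgent locations. Finally, our reductions use uniform delays and equality guards, and they do not cover automata in which every delay is exponentially distributed.

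## Appendix: From Counter Machines to Counter Graphs

*Proof of Lemma 6.* We use Minsky's prime-power encoding [12]. View $A$ and $B$ as integer counters, initially zero. The letter $C^\pm$ adds $\pm1$ to $C$, and $C^?$ asserts that $C=0$. A path is valid exactly when all its assertions hold.

The graph has a vertex for each instruction of $\mathcal M$. Valid paths will visit these vertices with $(A,B)=(2^{c_1}3^{c_2},0)$. We describe the connections by regular expressions. Each is realized by a chain of fresh vertices, with a self-loop for each star.

For integers $d,m\ge1$ and $0\le e<d$, put

$$\mathit{Move}(d,e,m)=(A^-)^e\,\big((A^-)^d(B^+)^m\big)^*\,A^?\,\big(B^-A^+\big)^*\,B^? .$$

Suppose it is entered with $(A,B)=(n,0)$, where $n\ge1$. The assertion $A^?$ holds exactly when $n\equiv e\pmod d$ and the first loop is taken $(n-e)/d$ times. The assertion $B^?$ then holds exactly when the second loop is taken $m(n-e)/d$ times. So a valid traversal exists if and only if $n\equiv e\pmod d$, and it ends with $(A,B)=(m(n-e)/d,\,0)$.

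The connections are as follows.

- The initial vertex leads to the first instruction by $A^+$.
- An increment of $c_j$ leads to its successor by $\mathit{Move}(1,0,q_j)$. This multiplies $A$ by $q_j$.
- The decrementing branch of a test of $c_j$ is $\mathit{Move}(q_j,0,1)$. It has a valid traversal exactly when $c_j>0$, and it divides $A$ by $q_j$.
- The zero branch has one connection $\mathit{Move}(q_j,e,q_j)\,(A^+)^e$ for each $0<e<q_j$. One of them has a valid traversal exactly when $c_j=0$, and it leaves $A$ unchanged.
- The halting instruction leads to the final vertex by $(A^-)^*A^?B^?$. This always has a valid traversal.

By induction, valid paths from the initial vertex follow the run of $\mathcal M$, and every finite prefix of that run is followed by some valid path. Hence a valid complete path exists if and only if $\mathcal M$ halts. ∎
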